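\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\DeclareMathOperator{\pg}{pg}
\DeclareMathOperator{\PG}{PG}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\sloppy
\title{There are non-geometric pseudo-net graphs of order $m^3-2m^2+2m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bruck and Metsch showed that a pseudo-net graph of degree $m$ comes from a net once its order exceeds roughly $\frac83m^3$. The largest counterexamples known to us have order about $m^{8/3}$. We construct counterexamples of order $m^3-2m^2+2m$ whenever $m-1$ is a prime power and a projective plane of order $m$ exists. It follows that the cubic bound has the right order of magnitude, provided that there are infinitely many Mersenne primes or that Schinzel's Hypothesis H holds. Our graphs generalize the Shrikhande graph, and a parallel construction generalizes a Chang graph. We also prove that both families are extremal among the graphs obtained by altering a partial geometry at an ovoid, and that both assumptions on $m$ are necessary in the extremal case.
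\end{abstract}

\section{Introduction}

Among the oldest examples of strongly regular graphs are those coming from Latin squares. Recall that a $k$-regular graph on $v$ vertices is {\em strongly regular} (an SRG) with parameters $(v,k,\lambda,\mu)$ if adjacent vertices have $\lambda$ common neighbors and distinct non-adjacent vertices have $\mu$. A {\em net} of order $n$ and degree $m$ consists of $n^2$ points and $m$ partitions of them into lines of size $n$, such that lines from different partitions meet exactly once. It is equivalent to $m-2$ mutually orthogonal Latin squares. For $2\le m\le n$, joining collinear points gives an SRG with parameters
$$\bigl(n^2,\; m(n-1),\; n-2+(m-1)(m-2),\; m(m-1)\bigr)\,.$$
Any SRG with these parameters is a {\em pseudo-net graph} of order $n$ and degree $m$. It is {\em geometric} if it comes from a net.

A basic problem, going back to Bruck \cite{Bruck}, is to determine the largest order $f(m)$ of a non-geometric pseudo-net graph of degree $m$. Its interest comes from the fact that a net of order $n>f(m)$ which lacks $m$ parallel classes can be completed to an affine plane. Shrikhande \cite{Shrikhande} showed in 1959 that $f(2)=4$. Bruck proved that $f(m)\le(\frac12+o(1))m^4$, and in 1991 Metsch \cite{Metsch} improved this to
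\begin{equation}\label{eq:metsch}
f(m)\le\left(\tfrac83+o(1)\right)m^3\,.
\end{equation}
The theory was extended to other SRG's by Bose \cite{Bose}, Neumaier \cite{Neumaier} and, recently, Koolen, Lv, Markowsky and Park \cite{KLMP}. The latest work on the completion problem \cite{Further} also concerns orders cubic in $m$.

Whether a cubic bound is really needed has remained open. The best lower bounds we are aware of come from two rank 3 families \cite{BVM}. The graph of alternating forms on $\mathbb F_q^5$ has $(m,n)=(q^2+1,q^5)$, and the affine half spin graph has $(m,n)=(q^3+1,q^8)$. The latter gives $f(m)\ge(m-1)^{8/3}$ for these $m$. For the related problem on block graphs of Steiner systems, where $\mu=m^2$, cubic examples are known. The twisted Grassmann graphs of diameter two, found by van Dam and Koolen \cite{DK}, have $\lambda=m^3-m^2-1$.

In this paper we show that
$$f(m)\ge m^3-2m^2+2m$$
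whenever $m-1$ is a prime power and there is a projective plane of order $m$. This covers $m=3,4,5,8,9,17,32,128,257,\ldots$, and in general every $m$ such that $m-1$ is a Mersenne prime or $m$ is a Fermat prime. The graphs satisfy $\lambda=m(\mu-1)$. For the same $m$ we obtain non-geometric graphs with $\mu=m^2$ and $\lambda=m(\mu-1)=m^3-m$, which exceeds the value for the twisted Grassmann graphs. A variant of the construction gives $f(m)\ge m^3-4m^2+6m-2$ for a second set of degrees.

These bounds are unconditional, but we cannot prove that either set of degrees is infinite. We therefore fall short of an unconditional proof that the exponent in \eqref{eq:metsch} is best possible. It follows from either of two standard conjectures on primes, see Corollary \ref{cor:main}.

The construction combines two known ideas. One is the method of Bose, Shrikhande and Parker \cite{BSP} for building nets from linear spaces. The other is to distort part of a geometry by a polarity. This is due to Jungnickel and Tonchev \cite{JT}, and Munemasa \cite{Munemasa} used it to obtain the twisted Grassmann graphs by switching. Ihringer and Simoens \cite{IS} treat switchings of this kind in general. What we add are nets in which a polarity can be applied, and a proof that the outcome is extremal.

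The paper has the following structure. Section \ref{sec:prelim} recalls partial geometries and describes the switching. Section \ref{sec:cocliques} constructs geometries that can be switched, and Section \ref{sec:main} deduces the main result. Section \ref{sec:opt} shows that the construction is optimal.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partial geometries}

A {\em partial geometry} $\pg(s,m-1,\alpha)$ is a system of points and lines in which two points lie on at most one line, every line has $s+1$ points, every point is on $m$ lines, and a point outside a line is collinear with exactly $\alpha\ge1$ of its points. We always assume that $m\ge2$ and $\alpha<s$. The point graph is then an SRG \cite{Bose} with smallest eigenvalue $-m$ and
\begin{equation}\label{eq:par}
k=ms\,,\qquad \mu=m\alpha\,,\qquad \lambda=\mu+s-\alpha-m\,.
\end{equation}
In particular the parameters of the graph determine $s$, $m$ and $\alpha$. We call an SRG {\em geometric} if it is the point graph of a partial geometry. Every vertex of such a graph lies in a clique of size $s+1$.

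Two families will be used. A net of order $n>m$ and degree $m$ is the same as a $\pg(n-1,m-1,m-1)$. A {\em Steiner system} $S(2,m,w)$ is a family of $m$-subsets (blocks) of a $w$-set that covers each pair exactly once. Its dual, whose points are the blocks, is a $\pg(\frac{w-m}{m-1},m-1,m)$. The point graph of the dual is the {\em block graph} of the system.

The following fact is well known.

\begin{prop}\label{prop:clique}
In the point graph of a partial geometry, a clique that is not contained in a line has fewer than $\mu$ vertices.
\end{prop}

\begin{proof}
Let $K$ be such a clique. Every line misses some point of $K$, so it contains at most $\alpha$ points of $K$. Counting along the $m$ lines through one point of $K$ gives $|K|\le1+m(\alpha-1)<\mu$.
\end{proof}

\subsection{Ordered designs}

A net of order $n$ and degree $m$ can be written as a set of $n^2$ tuples of length $m$ over an $n$-set, such that any two positions contain every ordered pair of symbols exactly once. Its lines are the sets $\{y \mid y_i=p\}$.

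An {\em ordered design} of degree $m$ on a set $S$ is a set of $m$-tuples, each with distinct entries from $S$, such that any two positions contain every ordered pair of distinct elements of $S$ exactly once. We need two classical facts about them.

\begin{prop}\label{prop:od}
\begin{enumerate}
\item[(a)] If $|S|\ge m$ is a prime power, there is an ordered design of degree $m$ on $S$.
\item[(b)] If one of the following exists, then all three do: a projective plane of order $m$, an ordered design of degree $m$ on an $m$-set, a net of order $m$ and degree $m$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), identify $S$ with a field and fix distinct $c_1,\ldots,c_m\in S$. Take all tuples $(a+bc_1,\ldots,a+bc_m)$ with $b\ne0$.

For (b), take an affine plane of order $m$ and a line $S$ in it. To a point outside $S$ assign the tuple of points in which its lines from the other $m$ parallel classes meet $S$. This is an ordered design. Adding the constant tuples to an ordered design gives a net. Finally, in a net of order $m$ and degree $m$, a point $x$ is non-collinear with $m-1$ points, and exactly one of them lies on each line missing $x$. Hence these points are pairwise non-collinear. Being equal or non-collinear is thus an equivalence relation with classes of size $m$, and its classes complete the net to an affine plane.
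\end{proof}

\subsection{Approach}

Let $q$ be a prime power. The projective space $\PG(3,q)$ has $(q+1)(q^2+1)$ points, its planes have $q^2+q+1$ points, and its lines have $q+1$ points. Fix a polarity $\sigma$ of this space. It interchanges points with planes, permutes the lines and reverses inclusion.

Let $\Gamma$ be the point graph of a partial geometry and $X$ a coclique of $\Gamma$. The {\em trace} $T(y)$ of a vertex $y\notin X$ is the set of its neighbors in $X$. We say that $X$ is {\em projective} of order $q$ if it can be identified with the point set of $\PG(3,q)$ so that every trace is a line or is empty. In this case let $\Gamma^\sigma$ be the graph obtained by replacing each non-empty trace $T(y)$ with the line $T(y)^\sigma$. All edges outside $X$ are kept, and $X$ remains a coclique.

\begin{prop}\label{prop:switch}
Let $\Gamma$ be the point graph of a $\pg(s,m-1,\alpha)$ with a projective coclique $X$. Then $\Gamma^\sigma$ is an SRG with the same parameters as $\Gamma$, and every clique of $\Gamma^\sigma$ that meets $X$ has at most $\mu+1$ vertices. In particular, if $s>\mu$ then $\Gamma^\sigma$ is not geometric.
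\end{prop}

\begin{proof}
We write $J$ for an all-ones matrix and $\mathbf 1$ for an all-ones vector. Let $N$ be the $0/1$ matrix indexed by $X$ with $N_{pp'}=1$ if and only if $p'\in p^\sigma$. It is symmetric, $N\mathbf 1=(q^2+q+1)\mathbf 1$ and $N^2=q^2I+(q+1)J$. Put
$$Q=\frac1q\left(N-\frac1{q+1}J\right).$$
Then $Q\mathbf 1=\mathbf 1$, and
$$q^2Q^2=q^2I+\frac{(q+1)^2-2(q^2+q+1)+(q^2+1)}{q+1}\,J=q^2I\,.$$
A line $\ell$ meets the plane $p^\sigma$ in $q+1$ points if $p\in\ell^\sigma$, and in one point otherwise. Hence $Q$ maps the characteristic vector of $\ell$ to that of $\ell^\sigma$.

It follows that conjugation by the orthogonal matrix $\operatorname{diag}(Q,I)$ takes the adjacency matrix $A$ of $\Gamma$ to that of $\Gamma^\sigma$. It also fixes $I$ and $J$, so it preserves the equation
\begin{equation}\label{eq:srg}
A^2=(k-\mu)I+(\lambda-\mu)A+\mu J\,.
\end{equation}
This proves the first claim.

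Now let $\{z\}\cup K$ be a clique of $\Gamma^\sigma$ with $z\in X$ and $z\notin K$. Then $K$ is disjoint from $X$, so it is a clique of $\Gamma$ as well. By Proposition \ref{prop:clique} we may assume that $K$ lies on a line $L$ of the partial geometry. Every point of $X$ has a neighbor in $\Gamma$ on $L$, and this neighbor is not in $X$. Thus the traces of the points of $L\setminus X$ cover $X$. So there is a $y\in L\setminus X$ whose trace is a line not contained in the plane $z^\sigma$. The vertices $y$ and $z$ are non-adjacent in $\Gamma^\sigma$, and all vertices of $K$ are their common neighbors. Therefore $|K|\le\mu$.
\end{proof}

It remains to find partial geometries that have long lines and contain a projective coclique.

\section{Partial geometries with a projective coclique}\label{sec:cocliques}

\subsection{Case $\mu=m(m-1)$}

A {\em linear space} is a set together with a family of subsets, called blocks, such that any two elements lie in exactly one block.

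\begin{lemma}\label{lem:net}
Let $Y$ be a linear space on $n>m$ elements that contains the point set $P$ of $\PG(3,q)$. Suppose that every block carries an ordered design of degree $m$. Suppose also that every block meeting $P$ has exactly $m$ elements and meets $P$ in a line of $\PG(3,q)$. Then some net of order $n$ and degree $m$ has a projective coclique.
\end{lemma}

\begin{proof}
Take the tuples of the ordered designs on all blocks, together with the constant tuples $\bar p=(p,\ldots,p)$ for $p\in Y$. In two given positions, a pair of equal symbols occurs only in a constant tuple. A pair of distinct symbols occurs exactly once, in the design on the block containing them. Hence these tuples are the points of a net.

The set $X=\{\bar p\mid p\in P\}$ is a coclique, and a tuple outside $X$ is adjacent to $\bar p$ if and only if $p$ is one of its entries. A tuple that comes from a block $S$ meeting $P$ has $m=|S|$ distinct entries, so it lists all of $S$. Its trace is therefore the line $S\cap P$. All other tuples outside $X$ have empty trace.
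\end{proof}

We apply the lemma to two linear spaces.

\begin{lemma}\label{lem:first}
Let $q$ be a prime power and $m=q+1$. If there is a projective plane of order $m$, then some net of degree $m$ and order $m^3-2m^2+2m$ has a projective coclique.
\end{lemma}

\begin{proof}
Let $Y=P$, with the lines of $\PG(3,q)$ as blocks. They carry ordered designs by Proposition \ref{prop:od}(b), and $|P|=(q+1)(q^2+1)=m^3-2m^2+2m$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $q$, $m=q+2$ and $q^2+q+1$ be prime powers. Then some net of degree $m$ and order $m^3-4m^2+6m-2$ has a projective coclique.
\end{lemma}

\begin{proof}
By a theorem of Denniston \cite{Denniston}, the lines of $\PG(3,q)$ can be split into $q^2+q+1$ classes, each of which partitions $P$. For every class introduce a new element and add it to all lines of that class. Let the new elements form one further block. The result is a linear space on
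$$(q+1)(q^2+1)+q^2+q+1=m^3-4m^2+6m-2$$
elements. The blocks meeting $P$ have size $m$, and the remaining block has size $q^2+q+1\ge m$. All of them carry ordered designs by Proposition \ref{prop:od}(a), so Lemma \ref{lem:net} applies.
\end{proof}

\subsection{Case $\mu=m^2$}

\begin{lemma}\label{lem:steiner}
Let $q$ be a prime power and $m=q+1$. If there is a projective plane of order $m$, then the block graph of some $S(2,m,m^4-2m^3+2m^2)$ has a projective coclique.
\end{lemma}

\begin{proof}
We build the system on $P\times\{1,\ldots,m\}$, where $P$ is the point set of $\PG(3,q)$. For $p\in P$ take the block $G_p=\{p\}\times\{1,\ldots,m\}$. For each line $\ell$ of $\PG(3,q)$ choose a net of order $m$ and degree $m$, which exists by Proposition \ref{prop:od}(b). Write its points as tuples $(y_p)_{p\in\ell}$ over $\{1,\ldots,m\}$, and for each tuple take the block $\{(p,y_p)\mid p\in\ell\}$.

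Two elements with the same first coordinate $p$ lie only in $G_p$. Two elements with distinct first coordinates $p,p'$ lie in exactly one block, which comes from the line $pp'$. So we have a Steiner system of the stated size. The blocks $G_p$ are pairwise disjoint, and a block coming from $\ell$ meets $G_p$ if and only if $p\in\ell$. Hence they form a projective coclique.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that $m-1$ is a prime power and that there is a projective plane of order $m$. Then there exist
\begin{enumerate}
\item[(i)] a non-geometric pseudo-net graph of degree $m$ and order $m^3-2m^2+2m$, and
\item[(ii)] a non-geometric SRG with the parameters of the block graph of an $S(2,m,m^4-2m^3+2m^2)$.
\end{enumerate}
Both have smallest eigenvalue $-m$ and satisfy $\lambda=m(\mu-1)$.

If instead $m-2$, $m$ and $m^2-3m+3$ are prime powers, then there exists
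\begin{enumerate}
\item[(iii)] a non-geometric pseudo-net graph of degree $m$ and order $m^3-4m^2+6m-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the partial geometries of Lemmas \ref{lem:first}, \ref{lem:steiner} and \ref{lem:second}. They have $\alpha=q$, $\alpha=q+1$ and $\alpha=q+1$ respectively, and in each case $s=\alpha(q^2+q+1)$. Since $q\ge2$ and $m\le q+2$, we have $s>\alpha m=\mu$. Proposition \ref{prop:switch} now gives the three graphs. In the first two cases $s-\alpha=\alpha q(q+1)=\mu(m-1)$, so \eqref{eq:par} yields $\lambda=m(\mu-1)$.
\end{proof}

Table \ref{table:small} lists the smallest graphs of types (i) and (ii). Type (iii) gives, for instance, $f(7)\ge187$ and $f(19)\ge5527$.

\begin{table}[h]
\centering
\begin{tabular}{|r|r|l|l|}
\hline
$m$ & order & type (i) & type (ii)\\ \hline
3 & 15 & $(225,42,15,6)$ & $(330,63,24,9)$\\
4 & 40 & $(1600,156,44,12)$ & $(2120,208,60,16)$\\
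5 & 85 & $(7225,420,95,20)$ & $(9010,525,120,25)$\\
8 & 400 & $(160000,3192,440,56)$ & $(182800,3648,504,64)$\\
9 & 585 & $(342225,5256,639,72)$ & $(384930,5913,720,81)$\\
\hline
\end{tabular}
\caption{Non-geometric SRG's with $\lambda=m(\mu-1)$. A graph with parameters $(330,63,24,9)$ on the $4$-subsets of an $11$-set was known before, see \cite{BVM}.}\label{table:small}
\end{table}

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[(a)] If $f(m)\le cm^3$ for all $m$, then $c>1-2^{-136279840}$.
\item[(b)] Suppose that there are infinitely many Mersenne primes, or infinitely many primes $q$ for which $q+2$ and $q^2+q+1$ are prime. Then
$$1\le\limsup_{m\to\infty}\frac{f(m)}{m^3}\le\frac83\,.$$
\end{enumerate}
\end{corollary}

\begin{proof}
If $m-1$ is a Mersenne prime, then $m$ is a power of $2$, and Theorem \ref{thm:main}(i) gives $f(m)/m^3>1-2/m$. For (a) use the known prime $2^{136279841}-1$. For (b) let $m$ tend to infinity in (i), or let $m=q+2$ tend to infinity in (iii). The upper bound is \eqref{eq:metsch}.
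\end{proof}

The second assumption in (b) is a case of Hypothesis H \cite{Schinzel}. Indeed, $q(q+2)(q^2+q+1)$ has no fixed prime divisor, since it takes the coprime values $9$ and $1085$ at $q=1$ and $q=5$. Thus a proof that $f(m)=o(m^3)$ would refute Hypothesis H and would also show that there are only finitely many Mersenne primes.

\section{Optimality of the construction}\label{sec:opt}

An {\em ovoid} of a partial geometry is a set of points that meets every line exactly once. The cocliques of Lemmas \ref{lem:first} and \ref{lem:steiner} are ovoids. One might hope to do better by changing the edges at an ovoid in some other way, or at least to dispense with the assumptions on $m$. We show that neither is possible at the value $\lambda=m(\mu-1)$.

We use the following theorem of Dembowski and Wagner \cite{DW}. Here the {\em line} through two points of a design is the intersection of all blocks containing both.

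\begin{prop}\label{prop:dw}
Consider a symmetric $2$-$(v_0,k_0,\lambda_0)$ design with $\lambda_0\ge2$ and $k_0<v_0-1$. If every line meets every block, then it is the design of points and hyperplanes of some $\PG(d,q')$ with $d\ge3$ and $q'$ a prime power.
\end{prop}

\begin{theorem}\label{thm:opt}
Let $m\ge3$ and let $\Gamma$ be the point graph of a $\pg(s,m-1,\alpha)$ with an ovoid $X$. Let $\Gamma'\not\cong\Gamma$ be an SRG with the same vertices and parameters, such that $\Gamma'-X=\Gamma-X$. Then
$$\lambda\le m(\mu-1)\,.$$
If equality holds, then $m-1$ is a prime power, $X$ is projective of order $m-1$, and $\Gamma'\cong\Gamma^\sigma$. If in addition the geometry is a net or the dual of a Steiner system, then there is a projective plane of order $m$.
\end{theorem}

\begin{proof}
Put $n=|X|$ and $r=s-\alpha$. In $\Gamma$ every trace has size $m$. Let $L$ be a line and $p$ its point in $X$. Counting the edges between $L\setminus\{p\}$ and $X\setminus\{p\}$ gives
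\begin{equation}\label{eq:ovoid}
\alpha(n-1)=s(m-1)\,.
\end{equation}
Both graphs are $k$-regular and they agree outside $X$, so the traces in $\Gamma'$ also have size $m$. Hence $kn$ edges leave $X$ in $\Gamma'$, as they do in $\Gamma$, and $X$ is a coclique of $\Gamma'$. The two adjacency matrices therefore have the form
$$\begin{pmatrix}0&B^T\\ B&C\end{pmatrix}\qquad\mbox{and}\qquad\begin{pmatrix}0&B'^T\\ B'&C\end{pmatrix}.$$
By \eqref{eq:srg} we have $BB^T=B'B'^T$, so $B'=BR$ for an orthogonal matrix $R$. Moreover $B^TB=(k-\mu)I+\mu J$ is positive definite, so $B$ is injective. From $B'\mathbf 1=m\mathbf 1=B\mathbf 1$ we get $R\mathbf 1=\mathbf 1$, and then $R^T\mathbf 1=\mathbf 1$. Thus every column $g$ of $R$ satisfies $\sum_pg_p=\sum_pg_p^2=1$.

Since $\Gamma'\not\cong\Gamma$, the matrix $R$ is not a permutation matrix. Let $g$ be any column that is not a standard basis vector, and let $z\in X$ be its index. Then $g_p<1$ for all $p$. Let $L$ be a line through $p\in X$. In $\Gamma$ the point $p$ has $s$ neighbors on $L\setminus\{p\}$, and every other point of $X$ has $\alpha$. So the number of neighbors of $z$ on $L\setminus\{p\}$ in $\Gamma'$ is
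$$d_p=\sum_{y\in L\setminus\{p\}}(Bg)_y=sg_p+\alpha(1-g_p)=\alpha+rg_p<s\,.$$
Hence some $y\in L\setminus\{p\}$ is not adjacent to $z$ in $\Gamma'$. As $y$ is adjacent to all the $d_p$ neighbors just counted, we have $0\le d_p\le\mu$. Using \eqref{eq:ovoid},
$$\sum_pd_p=\alpha n+r=sm\,,\qquad \sum_pd_p^2=\alpha^2n+2\alpha r+r^2=s^2+\alpha s(m-1)\,.$$
Together with \eqref{eq:par} this gives
\begin{equation}\label{eq:key}
0\le\sum_pd_p(\mu-d_p)=s\bigl(\mu(m-1)-r\bigr)=s\bigl(m(\mu-1)-\lambda\bigr)\,,
\end{equation}
which is the claimed inequality.

Suppose now that equality holds and put $q=m-1$. Then $r=\alpha mq$ and $s=\alpha(q^2+q+1)$, and \eqref{eq:ovoid} gives $n=(q+1)(q^2+1)$. By \eqref{eq:key} every $d_p$ is $0$ or $\mu$. Therefore
$$g=\frac1q\left(h-\frac1m\mathbf 1\right)$$
for a $0/1$ vector $h$. No entry of $g$ is zero, so $g$ is not orthogonal to any standard basis vector. It follows that no column of $R$ is a standard basis vector, and the above applies to all of them. Thus $N=qR+\frac1mJ$ is a $0/1$ matrix, and
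$$N^TN=NN^T=q^2I+\left(\frac{2q}{m}+\frac{n}{m^2}\right)J=q^2I+(q+1)J\,.$$
So the columns of $N$ are the blocks $H_z$ of a symmetric $2$-$(n,q^2+q+1,q+1)$ design on $X$.

Next, $BN=qB'+J$. This says that a trace $T(y)$ of $\Gamma$ is contained in $H_z$ if $y$ and $z$ are adjacent in $\Gamma'$, and meets $H_z$ in exactly one point otherwise. Any two points of $X$ lie in a trace, since $\mu>0$. That trace is contained in the line of the design through the two points, and it meets every block. By Proposition \ref{prop:dw} the design comes from some $\PG(d,q')$. Here $q'=(n-1)/(q^2+q+1)=q$, and then $d=3$. The traces have $q+1$ points and are contained in lines, so they are lines, and $X$ is projective. Renaming each vertex $z\in X$ of $\Gamma'$ as the point $H_z^\sigma$ turns $\Gamma'$ into $\Gamma^\sigma$.

For the last claim fix a line $\ell$ of $\PG(3,q)$. Every common neighbor in $\Gamma$ of two points of $\ell$ has trace $\ell$.

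Assume first that the geometry is a net. To each $y$ with trace $\ell$ assign the tuple whose $i$-th entry is the point of $X$ on the line through $y$ in the $i$-th parallel class. Let $i\ne j$ and let $p,p'\in\ell$ be distinct. The line of class $i$ through $p$ meets the line of class $j$ through $p'$ in a unique point, which lies outside $X$ and has trace $\ell$. So the tuples form an ordered design of degree $m$ on the $m$-set $\ell$.

Assume next that the geometry is the dual of a Steiner system. Then $\ell$ consists of $m$ disjoint blocks of size $m$. A block with trace $\ell$ contains one element from each of them, and two elements from different members of $\ell$ lie in exactly one such block. So these blocks are the points of a net of order $m$ and degree $m$.

In both cases Proposition \ref{prop:od}(b) gives a projective plane of order $m$.
\end{proof}

For a net of order $n$, the inequality $\lambda\le m(\mu-1)$ reads $n\le m^3-2m^2+2m$. Theorems \ref{thm:main} and \ref{thm:opt} thus give the following for $m\ge3$. A non-geometric pseudo-net graph obtained by altering a net at an ovoid has order at most $m^3-2m^2+2m$. This order is attained if and only if $m-1$ is a prime power and there is a projective plane of order $m$.

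\section{Final remarks}

The construction also makes sense for $q=1$. Here $\PG(3,1)$ is a set of four points, its lines and planes are the subsets of size two and three, and $\sigma$ takes complements. The proofs above then give non-geometric SRG's with parameters $(16,6,2,2)$ and $(28,12,6,4)$, that is, the Shrikhande graph \cite{Shrikhande} and one of the Chang graphs \cite{Chang}. These two classical exceptions are therefore the first members of the families (i) and (ii).

We do not claim that the complements of our graphs are point graphs of nets. So they limit those proofs of the completion theorem which use only the strong regularity of the graph of non-collinear pairs, and they leave the completion problem itself open. It would also be interesting to prove Corollary \ref{cor:main}(b) without an assumption on primes. By Lemma \ref{lem:net}, it is enough to find linear spaces of the kind described there for infinitely many $q$, with $m=(1+o(1))q$.

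\begin{thebibliography}{99}

\bibitem{Bose} R. C. Bose, Strongly regular graphs, partial geometries and partially balanced designs, {\em Pacific J. Math.} 13 (1963), 389--419.

\bibitem{BSP} R. C. Bose, S. S. Shrikhande and E. T. Parker, Further results on the construction of mutually orthogonal Latin squares and the falsity of Euler's conjecture, {\em Canad. J. Math.} 12 (1960), 189--203.

\bibitem{BVM} A. E. Brouwer and H. Van Maldeghem, {\em Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{Bruck} R. H. Bruck, Finite nets. II. Uniqueness and imbedding, {\em Pacific J. Math.} 13 (1963), 421--457.

\bibitem{Chang} L.-C. Chang, Association schemes of partially balanced designs with parameters $v=28$, $n_1=12$, $n_2=15$ and $p^2_{11}=4$, {\em Sci. Record} 4 (1960), 12--18.

\bibitem{DK} E. R. van Dam and J. H. Koolen, A new family of distance-regular graphs with unbounded diameter, {\em Invent. Math.} 162 (2005), 189--193.

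\bibitem{DW} P. Dembowski and A. Wagner, Some characterizations of finite projective spaces, {\em Arch. Math.} 11 (1960), 465--469.

\bibitem{Denniston} R. H. F. Denniston, Some packings of projective spaces, {\em Atti Accad. Naz. Lincei Rend.} 52 (1972), 36--40.

\bibitem{Further} {\em A further improvement of Bruck's completion theorem}, preprint, arXiv:2612.49618.

\bibitem{IS} F. Ihringer and R. Simoens, Design switching on graphs, preprint, 2025.

\bibitem{JT} D. Jungnickel and V. D. Tonchev, Polarities, quasi-symmetric designs, and Hamada's conjecture, {\em Des. Codes Cryptogr.} 51 (2009), 131--140.

\bibitem{KLMP} J. H. Koolen, C. Lv, G. Markowsky and J. Park, An improved bound for strongly regular graphs with smallest eigenvalue $-m$, preprint, 2025.

\bibitem{Metsch} K. Metsch, Improvement of Bruck's completion theorem, {\em Des. Codes Cryptogr.} 1 (1991), 99--116.

\bibitem{Munemasa} A. Munemasa, Godsil--McKay switching and twisted Grassmann graphs, {\em Des. Codes Cryptogr.} 84 (2017), 173--179.

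\bibitem{Neumaier} A. Neumaier, Strongly regular graphs with smallest eigenvalue $-m$, {\em Arch. Math.} 33 (1979), 392--400.

\bibitem{Schinzel} A. Schinzel and W. Sierpi\'nski, Sur certaines hypoth\`eses concernant les nombres premiers, {\em Acta Arith.} 4 (1958), 185--208.

\bibitem{Shrikhande} S. S. Shrikhande, The uniqueness of the $L_2$ association scheme, {\em Ann. Math. Statist.} 30 (1959), 781--798.

\end{thebibliography}

\end{document}
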